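\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\renewcommand\P{\mathbf{P}}
\newcommand\E{\mathbf{E}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\eps{\varepsilon}
\newcommand\tr{\operatorname{trace}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The non-Hermitian four moment theorem]{Random matrices: A short proof of the non-Hermitian four moment theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Tao and Vu asserts that the local correlation functions of a random matrix with independent entries are determined, up to an error $O(n^{-c})$, by the first four moments of the entries. We give a short proof, valid in the bulk and at the edge, whose only probabilistic inputs are Burkholder's inequality and the Berry--Esseen theorem. It needs no local law, no Littlewood--Offord theory and no comparison with a gaussian ensemble, and it gives every $c<1/12$.

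The main step is to expose the columns of $M_n-z$ in a greedily chosen order, along which the conditional expectation of $|\det(M_n-z)|^2$ has small relative increments. The least singular value is handled by taking $z$ at random.

With two classical gaussian formulae we also recover the real version of the theorem, without its restriction to even $n$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $\lambda_1,\dots,\lambda_n$ for the eigenvalues, with algebraic multiplicity, of a random $n\times n$ matrix $M_n$. Their local behaviour is recorded by the \emph{correlation functions} $\rho^{(k)}_n$. These are the measures, written as if they had densities, for which
$$
\int_{\C^k}F(z_1,\dots,z_k)\rho^{(k)}_n(z_1,\dots,z_k)\,dz_1\dots dz_k
=\E\sum_{i_1,\dots,i_k\text{ distinct}}F(\lambda_{i_1},\dots,\lambda_{i_k}).
$$
For independent standard complex gaussian entries, Ginibre \cite{gin} computed them exactly. In that case the spectrum fills the disk of radius $\sqrt n$, with spacing of order one. We are concerned with the following larger class, which includes discrete ensembles.

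\begin{definition}[Admissible matrices]
A random matrix $M_n=(\xi_{ij})_{1\le i,j\le n}$ is \emph{admissible} if its entries are jointly independent complex random variables with
\begin{equation}\label{moments}
\E\xi_{ij}=0,\qquad \E|\xi_{ij}|^2=1,\qquad \E|\xi_{ij}|^p\le C_p\quad(p\ge1),
\end{equation}
where $C_p$ does not depend on $n,i,j$. Two such matrices \emph{match to fourth order} if they give the same value to $\E(\Re\xi_{ij})^a(\Im\xi_{ij})^b$ for all $i,j$ and all integers $a,b\ge0$ with $a+b\le4$.
\end{definition}

\begin{theorem}[Four Moment Theorem, complex case]\label{main}
Let $M_n,\tilde M_n$ be admissible and match to fourth order, with correlation functions $\rho^{(k)}_n,\tilde\rho^{(k)}_n$. Fix $k,m\ge1$, $C\ge1$ and $0<c<1/12$. Let
$$F(w_1,\dots,w_k)=\sum_{i=1}^mF_{i,1}(w_1)\cdots F_{i,k}(w_k),$$
where each $F_{i,j}:\C\to\C$ is a $C^2$ function supported in $\{|w|\le C\}$, with $|\nabla^aF_{i,j}|\le C$ for $0\le a\le2$. Then, uniformly for $|z_1|,\dots,|z_k|\le C$,
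$$
\int_{\C^k}F(w)\,(\rho^{(k)}_n-\tilde\rho^{(k)}_n)(\sqrt nz_1+w_1,\dots,\sqrt nz_k+w_k)\,dw=O(n^{-c}).
$$
\end{theorem}

This contains the main theorem of Tao and Vu \cite[Theorem 2]{TV}. Their statement has an unspecified absolute constant $c>0$. It also assumes stretched exponential tails, independent real and imaginary parts, five bounded derivatives of the $F_{i,j}$, and matching with the complex gaussian ensemble to third order.

\begin{remark}
The point of this paper is the proof rather than the weaker hypotheses. It was already noted in \cite{TV} that, in the bulk, the local law of \cite{BYY} can replace the third order matching. For iid entries, universality has since been proved without moment matching, at the edge in \cite{CES} and in the bulk in \cite{MO} (see also \cite{DY}). Those arguments rely on local laws and on comparison steps of the present kind.
\end{remark}

\subsection{The real case}

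For a real matrix one separates the real eigenvalues from those in the upper half-plane $\C_+$. Define a measure $\rho^{(k,l)}_n$ on $\R^k\times\C_+^l$ by
$$\int F\rho^{(k,l)}_n=\E\sum F(\lambda_{i_1},\dots,\lambda_{i_{k+l}}),$$
where the sum is over distinct\footnote{In \cite{TV} each of the two groups of indices is taken in increasing order. With the eigenvalues enumerated at random, this only divides the measure by $k!\,l!$.} indices such that the first $k$ eigenvalues are real and the last $l$ lie in $\C_+$. We extend it to $\R^k\times\C^l$ so that it is invariant under conjugation of each complex variable and has no mass where one of these is real.

\begin{theorem}[Four Moment Theorem, real case]\label{main-real}
Let $M_n,\tilde M_n$ be real admissible matrices which match the real gaussian ensemble to fourth order. Fix $k,l\ge0$, $m\ge1$, $C\ge1$ and $0<c<1/78$. Let $F:\R^k\times\C^l\to\C$ be a sum of $m$ products of functions of one variable, each obeying the support and derivative conditions of Theorem \ref{main}. Then
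$$
\int_{\R^k}\int_{\C^l}F(y,w)\,(\rho^{(k,l)}_n-\tilde\rho^{(k,l)}_n)(\sqrt nx+y,\sqrt nz+w)\,dw\,dy=O(n^{-c}),
$$
uniformly for $x\in\R^k$ and $z\in\C^l$ with coordinates bounded by $C$.
\end{theorem}

This contains \cite[Theorem 12]{TV}, in which $n$ is required to be even.

\section{Key ideas and an outline of the proof}

From now on we write $M=M_n$. Let $\sigma_1,\dots,\sigma_n$ be the singular values of $M-z$. The numbers $\pm\sigma_i$ are the eigenvalues of the Hermitian matrix
$$W_z:=\begin{pmatrix}0&M-z\\(M-z)^*&0\end{pmatrix}.$$
For $\eta\ge0$ put
$$L_\eta(z):=\sum_{i=1}^n\log(\sigma_i^2+\eta^2)=\log|\det(W_z-\sqrt{-1}\eta)|.$$
Since $L_0(z)=\log|\det(M-z)|^2$, every compactly supported $C^2$ function $f$ obeys Girko's formula \cite{girko}
\begin{equation}\label{girko}
X(f):=\sum_{i=1}^nf(\lambda_i)=\frac1{4\pi}\int_\C\Delta f(z)L_0(z)\,dz.
\end{equation}
We keep the plan of \cite{TV}, which is to apply the Lindeberg exchange method \cite{chat,EYY} to the right-hand side. As in \cite{CES,CES2}, we replace $L_0$ by $L_\eta$ under the integral sign, so that no Monte Carlo sampling is needed. The exchange itself is then brief. The difficulty lies in the a priori estimates behind it.

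The hardest of these is that a disk of bounded radius contains at most $n^{o(1)}$ eigenvalues with overwhelming probability. Tao and Vu deduce this from concentration of $L_0$. They prove the latter for gaussian matrices by analysing a nonlinear stochastic recursion, and transfer it by a second exchange argument. Later treatments, such as \cite{kopel,CES,CES2,MO}, quote instead the local laws developed in \cite{BYY,BYY2,yin,AEK}. These require the stability theory of a self-consistent equation, fluctuation averaging, and a further argument at the edge. For discrete entries, both routes also import least singular value bounds from Littlewood--Offord theory \cite{RV,TVcirc,TVsmooth}. We replace all of this by three observations.

\emph{There is always a good column to expose.} Suppose $m$ columns are still hidden, and let $Z$ be the conditional expectation of $|\det(M-z)|^2$. Exposing column $j$ turns $Z$ into a non-negative quadratic form in that column. The norms of these $m$ forms add up to at most $Z$. If we expose the column whose form has the least norm, then $Z$ is multiplied by $1+O(m^{-1/2})$, and the squares of these errors sum to $O(\log n)$.

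\emph{A tiny singular value at a random point forces many linear conditions.} The resolvent is a rational function, so if it is huge at a random $z$, then it is huge at many nearby points. The approximate eigenvectors at these points are linearly independent. This puts one row of $M$ close to an affine subspace of large codimension, which is unlikely.

\emph{Delocalization does not require solving an equation.} Schur's formula shows that the diagonal entries of $(W_z^2+\eta^2)^{-1}$ are all comparable to one another. Hence each is comparable to their average. This reasoning does not distinguish the bulk from the edge.

\begin{remark}[Antecedents]
The formula for $\E|\det(M-z)|^2$ is classical (see \cite{edel}), and \cite{TV} uses it to bound $L_0$ from above. When $z=0$ the order of exposure is irrelevant, and our martingale is the familiar base-times-height one \cite{TVdet,NV}. Han and Song \cite{HS} recently compared the log-determinant with the logarithm of the second moment for general variance profiles and non-atomic entries. They use a fourth moment computation and obtain an error $o(n)$, whereas we need $n^{o(1)}$.

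Testing one row against a vector normal to the others, and applying the Berry--Esseen theorem to the result, are standard devices \cite{RV}. So is the concentration of the distance to a subspace \cite{TVdet}. The double use of Schur's formula is taken from \cite[Appendix A]{TV}, and a different proof of delocalization by comparing coordinates with each other appears in \cite{RV2}. We have not found the greedy exposure, or the argument of Section \ref{lsv-sec}, in the literature.
\end{remark}

\subsection{Key propositions}

A \emph{window} is a disk $B(z_0,r)$ with $|z_0|=O(\sqrt n)$ and $1\le r=O(1)$. For $0<\delta\le1$, a \emph{test function at scale $\delta$} is a $C^2$ function $f:\C\to\C$, supported in a window, with $|\nabla^af|=O(\delta^{-a})$ for $a=0,1,2$. The notation $X\prec Y$ means that $|X|\le n^\eps Y$ with overwhelming probability for each fixed $\eps>0$; see Section \ref{notation-sec}. The matrix $M$ is always admissible.

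Both main theorems are deduced in Section \ref{reduction-sec} from the following statement.

\begin{theorem}[Four Moment Theorem for linear statistics]\label{linear}
Let $k$ be fixed and let $f_1,\dots,f_k$ be test functions at scale $\delta$. If $M$ is replaced by an admissible matrix that matches it to fourth order, then $\E X(f_1)\cdots X(f_k)$ changes by $O(\delta^{-10}n^{-1/12+\eps})$ for every fixed $\eps>0$.
\end{theorem}

Its proof, in Section \ref{swap-sec}, rests on the estimates below. Set
\begin{equation}\label{Udef}
U(z):=\log\Big(n!\sum_{j=0}^n\frac{|z|^{2j}}{j!}\Big).
\end{equation}

\begin{theorem}[Concentration of the log-determinant]\label{logdet}
If $z$ is uniformly distributed in a window, independently of $M$, then $L_0(z)-U(z)\prec1$.
\end{theorem}

\begin{corollary}[Counting bound]\label{count}
The number $N_D$ of eigenvalues of $M$ in a window $D$ obeys $N_D\prec1$.
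\end{corollary}

\begin{proposition}[Least singular value at a random point]\label{lsv}
Let $z$ be uniformly distributed in a window, independently of $M$, and fix $\eps>0$. Then $\min_i\sigma_i\ge\exp(-n^\eps)$ with overwhelming probability.
\end{proposition}

\begin{proposition}[Resolvent bounds]\label{resolvent}
Let $z=O(\sqrt n)$ and $n^{-1}\le\eta\le n^{-1/2}$ be deterministic.
\begin{itemize}
\item[(i)] The entries of $(W_z-\sqrt{-1}\eta)^{-1}$ are $\prec1/(n\eta)$.
\item[(ii)] The quantity $\nu(\eta):=\sum_{i=1}^n\eta^2/(\sigma_i^2+\eta^2)$ obeys $\E\nu(\eta)\prec\eta\sqrt n$.
\end{itemize}
\end{proposition}

We derive Corollary \ref{count} from Theorem \ref{logdet} in Section \ref{count-sec}, and Theorem \ref{logdet} from Proposition \ref{lsv} in Section \ref{logdet-sec}. Propositions \ref{lsv} and \ref{resolvent} are proved directly, in Section \ref{lsv-sec} and Appendix \ref{spectral-app}. Appendix \ref{gauss-app} is used only for Theorem \ref{main-real}.

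\section{Notation}\label{notation-sec}

We take $n$ large, and \emph{fixed} means independent of $n$. Both $X\ll Y$ and $X=O(Y)$ mean $|X|\le CY$ with $C$ fixed, and $X\asymp Y$ means $X\ll Y\ll X$. An event has \emph{overwhelming probability} if its complement has probability $O(n^{-\kappa})$ for every fixed $\kappa$. All estimates are uniform in the parameters that are not fixed, and depend on the law of $M$ only through the constants in \eqref{moments}. In particular we may intersect $n^{O(1)}$ events of overwhelming probability.

For deterministic quantities, $X\prec Y$ just says that $X\ll n^\eps Y$ for every fixed $\eps>0$. Writing $\|X\|_p:=(\E|X|^p)^{1/p}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{expect}
X\prec Y\ \text{ and }\ \|X\|_2\le n^{O(1)}\quad\implies\quad\E|X|\prec\E Y+n^{-10}.
\end{equation}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_{\max}$ for the largest modulus of an entry, and $e_1,\dots,e_n$ for the standard basis. We put $[n]:=\{1,\dots,n\}$, and $dz$ is Lebesgue measure on $\C$. By \eqref{moments} we have $\xi_{ij}\prec1$, so $\|M\|\le n^2$ with overwhelming probability.

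\section{A concentration inequality}

We quote two classical facts. Burkholder's inequality \cite{burk}, combined with Minkowski's, shows that martingale differences $d_i$ obey
\begin{equation}\label{burk}
\Big\|\sum_id_i\Big\|_p^2\ll\sum_i\|d_i\|_p^2
\end{equation}
for fixed $p\ge2$. The Berry--Esseen theorem \cite[Section XVI.5]{feller} shows that independent centred real random variables $Y_i$, of total variance at least $1/2$, obey
\begin{equation}\label{BE}
\sup_{t\in\R}\P\Big(\Big|\sum_iY_i-t\Big|\le s\Big)\ll s+\sum_i\E|Y_i|^3\qquad(s>0).
\end{equation}
The first of these has the following standard consequence.

\begin{lemma}[Quadratic forms]\label{quad}
Let $x$ be a random vector whose coordinates are independent and obey \eqref{moments}. Let $b$ be a deterministic vector, let $Q$ be a deterministic positive semi-definite matrix, and put $q:=(x+b)^*Q(x+b)$. Then $\E q=\tr Q+b^*Qb$, and
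$$\|q-\E q\|_p\ll(\|Q\|\,\E q)^{1/2}$$
for each fixed $p\ge2$. In particular, if $\|Q\|\le1$ and $\tr Q\gg n^\eps$ for some fixed $\eps>0$, then $\frac12\E q\le q\le2\E q$ with overwhelming probability.
\end{lemma}

\begin{proof}
We have
$$q-\tr Q-b^*Qb=\sum_iQ_{ii}(|x_i|^2-1)+2\Re\sum_i\overline{x_i}\Big((Qb)_i+\sum_{j<i}Q_{ij}x_j\Big).$$
Apply \eqref{burk} to the two sums over $i$, and then to the sums over $j$. This gives
$$\|q-\E q\|_p^2\ll\tr Q^2+b^*Q^2b\le\|Q\|\,\E q.$$
The last claim follows from Markov's inequality with $p$ large.
\end{proof}

\section{From log-determinant concentration to the counting bound}\label{count-sec}

Here we prove Corollary \ref{count}. For $0\le\eta\le1$ we have
$$-2\sum_{i=1}^n\log_+\frac1{|\lambda_i-z|}\le L_\eta(z)\le n\log(1+\|M-z\|^2).$$
All powers of the logarithm are locally integrable. So if $z$ is uniform in a window, independently of $M$, then for each fixed $p$
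\begin{equation}\label{crude}
\|L_\eta(z)\|_p\ll n^2.
\end{equation}
Also $U(z)=O(n^2)$. Theorem \ref{logdet} and \eqref{expect} now give $\E|L_0(z)-U(z)|^p\prec1$.

Next we check that $\Delta U\le4$. Write $U(z)=u(t)$ with $t=|z|^2$. Then
$$u'(t)=1-\frac{t^n/n!}{\sum_{j\le n}t^j/j!}$$
is at most $1$ and is decreasing. Hence $\Delta U=4(u'+tu'')\le4$.

Choose a test function $f\ge1_D$ at scale $1$, supported in a window $D'$. By \eqref{girko} and integration by parts,
$$N_D\le X(f)\le\frac1\pi\int_\C f\,dz+\frac1{4\pi}\int_{D'}|\Delta f|\,|L_0-U|\,dz.$$
H\"older's inequality on $D'$ gives $\E N_D^p\prec1$ for every fixed $p$. Markov's inequality completes the proof.

\section{Reduction to the Four Moment Theorem for linear statistics}\label{reduction-sec}

\subsection{The complex case}

Write
$$X(f_1,\dots,f_k):=\sum_{i_1,\dots,i_k\text{ distinct}}f_1(\lambda_{i_1})\cdots f_k(\lambda_{i_k}).$$
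Expand $X(f_1)\cdots X(f_k)$ and group the terms according to which indices coincide. The result is $X(f_1,\dots,f_k)$ plus a bounded number of terms $X(g_1,\dots,g_{k'})$, where $k'<k$ and each $g_i$ is a product of some of the $f_j$. Such products are again test functions at scale $\delta$.

By induction on $k$, the conclusion of Theorem \ref{linear} therefore holds for $\E X(f_1,\dots,f_k)$ as well. Taking $\delta=1$ and $f_j(\lambda)=F_{i,j}(\lambda-\sqrt nz_j)$, and summing over $i$, we obtain Theorem \ref{main}.

\subsection{The real case}

Following \cite{TV}, we thicken the real axis to a thin strip. Let $M$ be as in Theorem \ref{main-real}, and set $\delta:=n^{-1/156}$. Then $\delta^{-10}n^{-1/12}=\delta^3$.

\begin{lemma}[Repulsion from the real axis]\label{repel}
The probability that a given window contains an eigenvalue $\lambda$ with $0<|\Im\lambda|\le\delta$ is $\prec\delta^2$.
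\end{lemma}

\begin{proof}
Such an eigenvalue and its conjugate lie together in one of $O(1/\delta)$ disks $B(x,2\delta)$ with $x\in\delta\mathbb Z$. For each of these take a test function $f$ at scale $\delta$ with $1_{B(x,2\delta)}\le f\le1_{B(x,3\delta)}$. It suffices to show that $\E X(f,f)\prec\delta^3$. By the previous subsection we may assume that $M$ is real gaussian.

In that case Appendix \ref{gauss-app} gives
\begin{equation}\label{gauss}
\rho^{(2,0)}_n(s,t)\le|s-t|,\qquad\rho^{(0,1)}_n(w)\le|\Im w|.
\end{equation}
By the first bound, pairs of real eigenvalues contribute $O(\delta^3)$ to $\E X(f,f)$. By the second, the number $N'$ of non-real eigenvalues in $B(x,3\delta)$ has mean $O(\delta^3)$. The remaining pairs contribute at most $2N'N_{B(x,3)}$ to $X(f,f)$. This is $\prec N'$ by Corollary \ref{count}, and we conclude by \eqref{expect}.
\end{proof}

The integral of $F$ against the shifted $\rho^{(k,l)}_n$ in Theorem \ref{main-real} is a sum of a bounded number of terms $\E X(h_1,\dots,h_{k+l})$. Each $h_j$ has the form $g1_\R$ or $g1_{\C_+}$, with $g$ a test function at scale $1$. Fix a smooth function $\chi$ supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. In the two cases put, respectively,
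$$f_j(\lambda):=g(\lambda)\chi(\Im\lambda/\delta),\qquad f_j(\lambda):=g(\lambda)1_{\C_+}(\lambda)\big(1-\chi(\Im\lambda/\delta)\big).$$
Then $f_j$ is a test function at scale $\delta$, and it differs from $h_j$ only where $0<|\Im\lambda|\le\delta$. Corollary \ref{count}, Lemma \ref{repel} and \eqref{expect} give
$$\E|X(h_1,\dots,h_{k+l})-X(f_1,\dots,f_{k+l})|\prec\delta^2,$$
and likewise for $\tilde M$. Passing from $M$ to $\tilde M$ changes $\E X(f_1,\dots,f_{k+l})$ by an amount $\prec\delta^3$. Since $\delta^2=n^{-1/78}$, Theorem \ref{main-real} follows.

\section{Proof of the Four Moment Theorem for linear statistics}\label{swap-sec}

We prove Theorem \ref{linear}. Fix $\eps>0$ and set $\eta:=n^{-7/12}$.

\subsection{Truncation and regularisation}

Choose a smooth function $\Phi:\C^k\to\C$ that equals $\zeta_1\cdots\zeta_k$ when all $|\zeta_j|\le n^\eps$, and whose derivatives of orders $0$ to $5$ are $O(n^{k\eps})$. We always have $X(f_j)=O(n)$, and $X(f_j)\prec1$ by Corollary \ref{count}. Hence
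$$\E X(f_1)\cdots X(f_k)=\E\Phi(X(f_1),\dots,X(f_k))+O(n^{-1}).$$

Let $X_\eta(f):=\frac1{4\pi}\int\Delta f\,L_\eta\,dz$. The inequality $\log(1+u)\le u$ can be rearranged as $\log(1+u)\le\frac u{1+u}(1+\log(1+u))$. Apply this with $u=\eta^2/\sigma_i^2$ and sum over $i$. For $z$ uniform in a window, Proposition \ref{lsv} gives
$$0\le L_\eta(z)-L_0(z)\le\nu(\eta)\Big(1+\log\Big(1+\frac{\eta^2}{\min_i\sigma_i^2}\Big)\Big)\prec\nu(\eta).$$
By \eqref{girko}, \eqref{expect}, \eqref{crude} and Proposition \ref{resolvent}(ii),
$$\E|X_\eta(f_j)-X(f_j)|\ll\delta^{-2}\,\E\big(L_\eta(z)-L_0(z)\big)\prec\delta^{-2}\eta\sqrt n=\delta^{-2}n^{-1/12}.$$
So, with $\Psi(M):=\Phi(X_\eta(f_1),\dots,X_\eta(f_k))$, both matrices obey
\begin{equation}\label{regularised}
\E X(f_1)\cdots X(f_k)-\E\Psi(M)\prec n^{k\eps}\delta^{-2}n^{-1/12}.
\end{equation}

\subsection{Swapping}

Take the two matrices to be independent, and pass from one to the other by exchanging the $n^2$ entries one at a time. Every intermediate matrix is admissible. Consider one step, in which an entry $\xi$ is replaced by $\tilde\xi$. Let $M(t)$ be the current matrix with that entry set to $t\in\C$. Let $R_z(t)$ be the corresponding resolvent $(W_z-\sqrt{-1}\eta)^{-1}$, and put
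$$\psi(t):=\Psi(M(t)),\qquad\mu(t):=\sup_z\|R_z(t)\|_{\max},$$
where $z$ ranges over the $k$ windows that support the $f_j$. Note that $\mu(t)\le1/\eta$.

The derivative $\partial$ of $W_z$ with respect to $\Re t$ or $\Im t$ is a constant matrix $V$ with two non-zero entries, both of modulus one. We have $\partial L_\eta=\Re\tr(R_zV)$ and $\partial R_z=-R_zVR_z$. Hence the derivatives of $L_\eta(z)$ in $t$ of order $r$ are $O(\mu(t)^r)$ for $1\le r\le5$. Those of $X_\eta(f_j)$ are $O(\delta^{-2}\mu(t)^r)$, and the chain rule gives
\begin{equation}\label{fifth}
|\nabla^5\psi(t)|\ll n^{k\eps}\delta^{-10}\mu(t)^5.
\end{equation}

Apply Proposition \ref{resolvent}(i) to $M(\xi)$ at the points of an $n^{-3}$-net of the windows. Since $R_z$ is $\eta^{-2}$-Lipschitz in $z$, we get $\mu(\xi)\prec1/(n\eta)=n^{-5/12}$. The resolvent identity gives
$$\mu(t)\le\mu(\xi)+2|t-\xi|\,\mu(\xi)\mu(t),$$
so $\mu(t)\le2\mu(\xi)$ whenever $|t-\xi|\mu(\xi)\le1/4$. As $\omega:=|\xi|+|\tilde\xi|\prec1$, it follows that $\mu_*:=\sup_{|t|\le\omega}\mu(t)\prec n^{-5/12}$.

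Now expand $\psi$ about $t=0$ to fourth order. The Taylor coefficients are bounded and are independent of $\xi,\tilde\xi$. By moment matching, the Taylor polynomial has the same expectation at $\xi$ as at $\tilde\xi$. From \eqref{fifth} and \eqref{expect},
$$\E\psi(\xi)-\E\psi(\tilde\xi)\ll n^{k\eps}\delta^{-10}\,\E(\omega\mu_*)^5\prec n^{k\eps}\delta^{-10}n^{-25/12}.$$
Sum over the $n^2$ steps and use \eqref{regularised}. Since $k$ is fixed and $\eps$ is arbitrary, Theorem \ref{linear} follows.

\section{Concentration of the log-determinant}\label{logdet-sec}

We now prove Theorem \ref{logdet}. Until the last subsection, $z=O(\sqrt n)$ is deterministic. Let $a_1,\dots,a_n$ be the columns of $M-z$, so that $\E a_j=-ze_j$.

\subsection{A good column}

For $T\subset[n]$ define
$$Z_T:=\E\big(|\det(M-z)|^2\ \big|\ a_i,\ i\notin T\big).$$
For $S\subset T$, consider the $n-|S|$ vectors
\begin{equation}\label{vectors}
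a_i\quad(i\notin T),\qquad-ze_i\quad(i\in T\setminus S).
\end{equation}
Let $\Gamma_{T,S}\ge0$ be their Gram determinant, which is $1$ for the empty family. Let $\Pi_{T,S}$ be the orthogonal projection onto the orthogonal complement of their span.

\begin{lemma}[Conditional second moment]\label{second}
We have $Z_T=\sum_{S\subset T}|S|!\,\Gamma_{T,S}$. In particular $Z_{[n]}=e^{U(z)}$.
\end{lemma}

\begin{proof}
View $\det(M-z)$ as a polynomial in the entries $\xi_{ij}$ with $j\in T$. Its monomials are $\prod_{j\in S}\xi_{\pi(j)j}$, where $S\subset T$ and $\pi:S\to[n]$ is injective. By \eqref{moments} they are orthonormal.

Up to sign, the coefficient of this monomial is the minor obtained by deleting the rows $\pi(S)$ from the matrix with columns \eqref{vectors}. Each choice of rows arises from $|S|!$ maps $\pi$. By the Cauchy--Binet formula, the squared moduli of the minors sum to $\Gamma_{T,S}$. This proves the first claim.

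For $T=[n]$ the sum equals $\sum_{s=0}^n\binom ns s!\,|z|^{2(n-s)}$, which is $e^{U(z)}$ by \eqref{Udef}.
\end{proof}

The next lemma is the heart of the paper.

\begin{lemma}[Existence of a good column]\label{good}
Let $T\ne\emptyset$. There are an index $j\in T$ and a positive semi-definite matrix $Q$, both depending only on the columns outside $T$, such that
$$Z_{T\setminus\{j\}}=a_j^*Qa_j\qquad\text{and}\qquad\|Q\|\le Z_T/|T|.$$
\end{lemma}

\begin{proof}
Let $j\in S\subset T$. Removing $j$ from both $S$ and $T$ appends $a_j$ to the list \eqref{vectors}. This multiplies the Gram determinant by $\|\Pi_{T,S}a_j\|^2$. So Lemma \ref{second} gives $Z_{T\setminus\{j\}}=a_j^*Q_ja_j$, where
$$Q_j:=\sum_{S:\,j\in S\subset T}(|S|-1)!\,\Gamma_{T,S}\,\Pi_{T,S}.$$
Each set $S$ occurs for exactly $|S|$ values of $j$. Therefore
$$\sum_{j\in T}\|Q_j\|\le\sum_{\emptyset\ne S\subset T}|S|!\,\Gamma_{T,S}\le Z_T.$$
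We take the first $j$ that minimises $\|Q_j\|$.
\end{proof}

\subsection{The martingale}

Put $T_n:=[n]$. Given $T_m$ and the columns outside it, let $j$ be the index supplied by Lemma \ref{good}. Expose $a_j$ and set $T_{m-1}:=T_m\setminus\{j\}$. Each choice depends only on columns exposed earlier. So, conditionally on the history up to the choice of $j$, the $m$ columns in $T_m$ are still independent with their original laws.

Let $Y_m:=Z_{T_{m-1}}/Z_{T_m}-1$, with $Y_m:=0$ if $Z_{T_m}=0$. Averaging $Z_{T\setminus\{j\}}$ over $a_j$ gives $Z_T$, so $Y_n,Y_{n-1},\dots,Y_1$ are martingale differences. Lemmas \ref{quad} and \ref{good}, applied conditionally, show that for each fixed $p\ge2$
$$\|Y_m\|_p\ll m^{-1/2}.$$

Fix a small $\eps>0$ and let $K:=\lceil n^\eps\rceil$. By \eqref{burk} and the triangle inequality,
$$\Big\|\sum_{m>K}Y_m\Big\|_p\ll\sqrt{\log n},\qquad\Big\|\sum_{m>K}Y_m^2\Big\|_p\ll\log n.$$
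Thus, with overwhelming probability, both sums are $O(n^\eps)$ and $|Y_m|\le1/2$ for all $m>K$. On this event $Z_{T_n},\dots,Z_{T_K}$ are all positive, and
\begin{equation}\label{stopped}
\log Z_{T_K}=U(z)+\sum_{m>K}\log(1+Y_m)=U(z)+O(n^\eps).
\end{equation}

\subsection{The last columns}

Let $\Gamma$ be the Gram determinant of the columns outside $T_K$. Since $\E\|a_j\|^2=n+|z|^2$, Hadamard's inequality gives
$$Z_{T_K}\le\Gamma\,(n+|z|^2)^K.$$
On the other hand, each column is at distance at least $\min_i\sigma_i$ from the span of the others, so
$$|\det(M-z)|^2\ge\Gamma\,(\min_i\sigma_i)^{2K}.$$
Now let $z$ be uniform in a window. These two inequalities, \eqref{stopped} and Proposition \ref{lsv} give $L_0(z)\ge U(z)-O(n^{2\eps})$ with overwhelming probability.

In the other direction, Lemma \ref{second} and Markov's inequality give $\P(L_0(z)>U(z)+n^\eps)\le\exp(-n^\eps)$. As $\eps$ is arbitrary, Theorem \ref{logdet} is proved.

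\section{The least singular value at a random point}\label{lsv-sec}

We prove Proposition \ref{lsv}. We may assume $\eps<1$. Fix $\kappa\ge1$ and set
$$K:=\lceil n^{\eps/2}\rceil,\qquad r:=n^{-\kappa-2},\qquad\tau:=r/n^2,\qquad\gamma:=2n\exp(-n^\eps).$$
Put $z_a:=z+a\tau$ for $1\le a\le K$. Since $K\log n=o(n^\eps)$, any quantity of the form $n^{O(K)}\gamma$ is smaller than $\tau^K/2$ for large $n$.

\subsection{From one point to many}

Condition on $M$. By Cramer's rule, each entry $g(w)$ of $(M-w)^{-1}$ that is not identically zero is a ratio of polynomials of degree at most $n$, with denominator $\det(M-w)$. Together these polynomials have at most $2n^3$ roots. With probability $1-O(n^3r^2)=1-O(n^{-\kappa})$, the point $z$ is at distance at least $r$ from all of them. In that case, comparing the linear factors one by one gives
$$|g(z_a)|\ge(1-K\tau/r)^{2n}|g(z)|\ge\tfrac12|g(z)|.$$
If moreover $\min_i\sigma_i<\exp(-n^\eps)$, then some entry of $(M-z)^{-1}$ has modulus at least $2/\gamma$. If this entry lies in column $j$, then every $M-z_a$ is invertible and
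\begin{equation}\label{many}
\|(M-z_a)^{-1}e_j\|\ge1/\gamma\qquad(1\le a\le K).
\end{equation}
Let $E$ be the event that \eqref{many} holds and $\|M\|\le n^2$. By the union bound over $j$, it suffices to show that for deterministic $z$ and $j$, the event $E$ fails with overwhelming probability.

\subsection{Many points are unlikely}

Condition on all rows of $M$ except row $j$, which we write as $x^*$. We regard $E$ as a set of values of $x$, and we may assume that it contains some $x_0$.

For each $a$, choose a unit vector $v_a$ annihilated by the other $n-1$ rows of $M-z_a$. These vectors do not depend on $x$. Since $(M-z_a)v_a$ is a multiple of $e_j$, \eqref{many} shows that
\begin{equation}\label{approx}
\|(M-z_a)v_a\|\le\gamma\qquad(1\le a\le K,\ x\in E).
\end{equation}

Let $V$ be the $n\times K$ matrix with columns $v_a$. We claim that
\begin{equation}\label{indep}
\|Vc\|\ge n^{-O(K)}\|c\|\qquad(c\in\C^K).
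\end{equation}
To see this, take the matrix $M$ corresponding to $x=x_0$, and normalise $c$ so that $\|c\|_{\max}=|c_a|=1$. Let $p(w):=\prod_{b\ne a}(w-z_b)$. Then $\|p(M)\|\le n^{O(K)}$. By telescoping, $p(M)-p(z_b)$ is a matrix of norm at most $n^{O(K)}$ times $M-z_b$. So \eqref{approx} gives $\|p(M)v_b-p(z_b)v_b\|\le n^{O(K)}\gamma$ for every $b$. As $p(z_b)=0$ for $b\ne a$, we get
$$n^{O(K)}\|Vc\|\ge\|p(M)Vc\|\ge|p(z_a)|-n^{O(K)}\gamma\ge\tau^K/2.$$
This proves \eqref{indep}.

In particular the orthogonal projection $\Pi$ onto the range of $V$ has rank $K$. For $x\in E$, the $j$th coordinate of \eqref{approx}, at $x$ and at $x_0$, gives $|(x-x_0)^*v_a|\le2\gamma$ for all $a$. By \eqref{indep},
$$\|\Pi(x-x_0)\|\le n^{O(K)}\|V^*(x-x_0)\|\le1\qquad(x\in E).$$
But Lemma \ref{quad}, with $Q=\Pi$ and $b=-x_0$, shows that $\|\Pi(x-x_0)\|^2\ge K/2$ with overwhelming probability. This holds uniformly in the conditioned rows. Since $\kappa$ was arbitrary, Proposition \ref{lsv} follows.

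\appendix

\section{Spectral properties of $W_z$}\label{spectral-app}

Here we prove Proposition \ref{resolvent}. Throughout, $z=O(\sqrt n)$ is deterministic and $A:=M-z$ has columns $a_j$.

\subsection{Delocalization}

\begin{lemma}\label{deloc}
Fix $0<\eps<1$. With overwhelming probability,
$$\eta^2\big((W_z^2+\eta^2)^{-1}\big)_{ii}\ll\frac\eta{\sqrt n}+\frac{n^\eps}n\qquad\text{for all }\eta>0\text{ and }1\le i\le2n.$$
\end{lemma}

\begin{proof}
For a rectangular matrix $B$ put $P_B:=\eta^2(BB^*+\eta^2)^{-1}$. Then $0\le P_B\le1$, and $P_B$ increases with $\eta$. The matrix $\eta^2(W_z^2+\eta^2)^{-1}$ is block diagonal, with blocks $P_A$ and $P_{A^*}$, each of trace $\nu=\nu(\eta)$. Since $M^*$ is also admissible, it suffices to treat $P_{A^*}$.

If $B'$ is obtained from $B$ by deleting its $j$th column $b$, then Schur's formula reads
\begin{equation}\label{schur}
\frac{\eta^2}{(P_{B^*})_{jj}}=\eta^2+b^*P_{B'}b.
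\end{equation}
The difference $P_{B'}-P_B$ has rank and norm at most one. Also $\tr P_B-\tr P_{B^*}$ is the number of rows of $B$ minus its number of columns.

Let $A'$ be $A$ without its $j$th column, and let $A''$ be $(A')^*$ without its $j$th column $y$. By the preceding remarks, $\tr P_{A'}$ and $\tr P_{A''}$ both equal $\nu+O(1)$. The vector $y$ has mean zero and is independent of $A''$. The vector $a_j$ has mean $-ze_j$ and is independent of $A'$.

Call $\eta$ \emph{dyadic} if $\eta=2^s/\sqrt n\le2n^3$ for an integer $s\ge0$. Apply Lemma \ref{quad} to $y^*P_{A''}y$ conditionally on $A''$, and to $a_j^*P_{A'}a_j$ conditionally on $A'$. By \eqref{schur}, the following holds with overwhelming probability for all $j$ and all dyadic $\eta$ with $\nu(\eta)\ge n^\eps$:
\begin{align*}
\frac{\eta^2}{(P_{A'})_{jj}}&\asymp\eta^2+\nu,\\
\frac{\eta^2}{(P_{A^*})_{jj}}&\asymp\eta^2+\nu+|z|^2(P_{A'})_{jj}\asymp\eta^2+\nu+\frac{|z|^2\eta^2}{\eta^2+\nu}.
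\end{align*}
The last expression does not depend on $j$. So each $(P_{A^*})_{jj}$ is comparable to the average $\nu/n$ of these entries. The same expression is at least $\nu$. For these $\eta$ we therefore have
\begin{equation}\label{diag}
(P_{A^*})_{jj}\ll\min\Big(\frac\nu n,\frac{\eta^2}\nu\Big)\le\frac\eta{\sqrt n}.
\end{equation}

We may assume $\|A\|\le n^3$, so that $\nu\ge n/2$ at the largest dyadic value. Let $\eta_*$ be the least dyadic value with $\nu(\eta_*)\ge n^\eps$. For $\eta_*\le\eta\le n^3$ the lemma follows from \eqref{diag} by rounding $\eta$ up to a dyadic value. For $\eta>n^3$ it is trivial.

For $\eta<\eta_*$, by monotonicity it suffices to show that $(P_{A^*})_{jj}\ll n^{\eps-1}$ at $\eta_*$. If $\eta_*=1/\sqrt n$, this is immediate from \eqref{diag}. Otherwise $\nu(\eta_*)\le4\nu(\eta_*/2)\le4n^\eps$, and we use the bound $\nu/n$ in \eqref{diag}.
\end{proof}

\subsection{Entries of the resolvent}

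We prove part (i). By the spectral theorem and the Cauchy--Schwarz inequality, every entry of $(W_z-\sqrt{-1}\eta)^{-1}$ is bounded by the largest diagonal entry of
$$(W_z^2+\eta^2)^{-1/2}=\frac2\pi\int_0^\infty(W_z^2+\eta^2+t^2)^{-1}\,dt.$$
The range $t>n$ contributes at most $1/n$. By Lemma \ref{deloc}, with overwhelming probability the rest contributes
$$\ll\int_0^n\Big(\frac{n^{-1/2}}{\sqrt{\eta^2+t^2}}+\frac{n^{\eps-1}}{\eta^2+t^2}\Big)\,dt\ll\frac{\log n}{\sqrt n}+\frac{n^\eps}{n\eta}\ll\frac{n^\eps}{n\eta}.$$

\subsection{Small singular values}

We prove part (ii). Put $\theta:=\eta\sqrt n\in[n^{-1/2},1]$ and let $j\in[n]$. With $A'$ as above, choose a unit vector $u$, depending measurably on $A'$ alone, that is orthogonal to the columns of $A'$. Let $d:=|u^*a_j|=\|A^*u\|$.

Since $P_{A'}\ge uu^*$, \eqref{schur} gives $(P_{A^*})_{jj}\le\eta^2/d^2$. Together with Lemma \ref{deloc}, this yields
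\begin{equation}\label{two-bounds}
(P_{A^*})_{jj}\prec\frac1n\min\Big(1,\frac{\theta^2}{d^2}\Big).
\end{equation}
Next, the Cauchy--Schwarz inequality and Lemma \ref{deloc} at the value $n^{-1/2}$ give
$$|u_i|^2\le\big((AA^*+n^{-1})^{-1}\big)_{ii}\ u^*(AA^*+n^{-1})u\prec d^2+n^{-1}.$$
Let $s\ge n^{-1/2}$ and fix $\eps>0$. Outside an event of probability $O(n^{-1})$, the inequality $d\le s$ thus forces $\|u\|_{\max}\le n^\eps s$.

Condition on a value of $A'$ for which $\|u\|_{\max}\le n^\eps s$. The real or the imaginary part of $\sum_i\overline{u_i}\xi_{ij}$ has variance at least $1/2$, and $\sum_i|u_i|^3\le n^\eps s$. By \eqref{BE}, the conditional probability that $d\le s$ is $O(n^\eps s)$. Hence $\P(d\le s)\prec s$, uniformly for $s\ge n^{-1/2}$, and
$$\E\min\Big(1,\frac{\theta^2}{d^2}\Big)=\int_0^1\P\big(d\le\theta/\sqrt t\,\big)\,dt\prec\theta.$$
Take expectations in \eqref{two-bounds} using \eqref{expect}, and sum over $j$. This gives $\E\nu(\eta)\prec\theta$, as required.

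\section{Two bounds for the real gaussian ensemble}\label{gauss-app}

We verify \eqref{gauss} for all $n\ge3$. Let $G_n$ have independent standard real gaussian entries. Edelman \cite[Section 6]{edel} showed that for $y>0$
$$\rho^{(0,1)}_n(x+\sqrt{-1}y)=\sqrt{\frac2\pi}\,y\,e^{y^2-x^2}\operatorname{erfc}(\sqrt2y)\sum_{j=0}^{n-2}\frac{(x^2+y^2)^j}{j!}.$$
The sum is at most $e^{x^2+y^2}$, and $\operatorname{erfc}(\sqrt2y)\le e^{-2y^2}$. This gives the second bound in \eqref{gauss}.

For the first we use the change of variables of Edelman, Kostlan and Shub \cite[Section 3]{EKS}, which splits off one real eigenvalue. It shows\footnote{Equivalently, this is the Kac--Rice formula for the zeros of $(s,v)\mapsto G_nv-sv$ on $\R\times S^{n-1}$. The density at zero is $(2\pi)^{-n/2}e^{-s^2/2}$, the Jacobian is $|\det(G_{n-1}-s)|$, and each real eigenvalue is counted twice.} that for measurable $\phi\ge0$
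$$\E\sum_{i:\lambda_i\in\R}\phi\big(\lambda_i;\{\lambda_j\}_{j\ne i}\big)=c_n\int_\R e^{-s^2/2}\,\E\big[|\det(G_{n-1}-s)|\,\phi(s;\operatorname{spec}G_{n-1})\big]\,ds,$$
where $c_n=2^{-n/2}/\Gamma(n/2)$. Applying this twice, as in \cite{TZ}, we obtain
$$\rho^{(2,0)}_n(s,t)=c_nc_{n-1}|s-t|\,e^{-(s^2+t^2)/2}\,\E|\det(G_{n-2}-s)\det(G_{n-2}-t)|.$$
The duplication formula gives $c_nc_{n-1}=1/(2\sqrt{2\pi}\,(n-2)!)$. Lemma \ref{second} gives $\E\det(G_{n-2}-s)^2\le(n-2)!\,e^{s^2}$. By the Cauchy--Schwarz inequality, $\rho^{(2,0)}_n(s,t)\le|s-t|/(2\sqrt{2\pi})$, which proves \eqref{gauss}.

\end{document}
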